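# Stable Winding Strings in the Two-Higgs Standard Model at Physical Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-Higgs Standard Model has static, classically stable strings of every sufficiently large winding number $N$, for arbitrary gauge couplings and in an explicit region of scalar couplings. The region includes a 125 GeV Higgs boson together with a heavy charged one. The strings are tubes of superconducting domain wall held open by magnetic flux, and their tension grows as $N^{2/3}$.

---

The $Z$-string is unstable at the measured Weinberg angle, with one Higgs doublet or with two [1]. Bachas, Rai and Tomaras [2] found that the two-Higgs Standard Model (2HSM) has a string of another kind, in which the relative orientation of the doublets winds around a two-sphere. They expanded around the Belavin–Polyakov soliton and checked the outcome numerically, with hypercharge switched off, a massless charged Higgs and heavy radial modes. They left open whether winding strings survive at realistic couplings.

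The later constructions known to us do not settle this. Topological $Z$-strings require a massless scalar or else are attached to walls [3]. Their bound pairs are stable in a wide region, which excludes the experimental values [4]. The strings of [5] live on an infinite interface and were studied in its effective theory. Kinky vortons [6] are time-dependent rings, found numerically in the model without gauge fields.

Large flux offers another way to control the problem. Bolognesi [7] described an abelian vortex of large winding number as a rolled-up wall supported by magnetic pressure. This gives the $N^{2/3}$ law when the two phases are degenerate; see [8] for recent work on giant vortices. The flux of those vortices is fixed by topology, whereas in the 2HSM the photon is massless on both sides of a wall. It is known, however, that the wall can carry a charged condensate [9], and that a wall ring with a winding phase carries sigma-model winding number [10].

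In this letter we combine these observations to prove that stable winding strings exist in the fully gauged model, with the physical Weinberg angle and a massive $H^+$. The key point is that flux can leave a superconducting tube only through a phase slip. The cost of a slip stays finite as $N$ grows, while the energy released by one flux quantum falls as $N^{-1/3}$. To make this a proof we compute the diverging energy with an error that tends to zero, allowing for all field configurations.

We collect the doublets in a $2\times2$ matrix $H=(H_1,H_2)$ and write $H_1^\dagger H_2=S+iP$ and $v^2=v_1^2+v_2^2$. The covariant derivative is $D_\mu=\partial_\mu+A_\mu$, with $A_\mu=\frac i2(g\tau^aW^a_\mu+g'Y_\mu)$, and $e=g\sin\theta_W=g'\cos\theta_W$. The potential is

$$
\begin{aligned}
V={}&\lambda_1\Big(|H_1|^2-\frac{v_1^2}{2}\Big)^2+\lambda_2\Big(|H_2|^2-\frac{v_2^2}{2}\Big)^2+\lambda_3\Big(|H|^2-\frac{v^2}{2}\Big)^2\\
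&+\lambda_4|\det H|^2+\lambda_5P^2+\lambda_6\Big(S-\frac{v_1v_2}{2}\Big)^2 .
\end{aligned}\tag{1}
$$

This is the potential of [2] at $\xi=\pi/2$, after a rephasing of $H_2$. It gives $m_{H^+}^2=\lambda_4v^2/2$ and $m_A^2=\lambda_5v^2/2$. The coupling $\lambda_6$ breaks the $Z_2$ symmetry softly. We restore it at the end, and until then $V$ means (1) with $\lambda_6=0$.

For static fields independent of $x_3$, with $A_0=A_3=0$, the energy per unit length is

$$
E=\int d^2x\,\Big[|DH|^2+V+\tfrac12\|F\|^2\Big],\qquad F=[D_1,D_2],\tag{2}
$$

where $\|F\|^2=W^a_{12}W^a_{12}+Y_{12}^2$. We denote the corresponding inner product on $u(2)$ by $\langle\,,\rangle$, and use $(h,h')={\rm Re\,tr}\,h^\dagger h'$ for Higgs matrices.

There are two gauge orbits of vacua, $\mathcal V_\pm$, with $S=\pm v_1v_2/2$. A wall is a path $u(x)$ from $\mathcal V_-$ at $x=-\infty$ to $\mathcal V_+$ at $x=+\infty$. Let $\sigma$ be the infimum of $\int(|u'|^2+V)\,dx$ over all walls. Let $\sigma_0$ be the infimum over neutral walls, $H_i=(0,F_i)$ with real $F_i$. We assume

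$$
\lambda_1+\lambda_3>0,\quad \mathcal D\equiv(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)-\lambda_3^2>0,\quad 0<\lambda_4<\lambda_5,\quad \sigma<\sigma_0 .\tag{3}
$$

Explicit sufficient conditions are given in (5) and (6). In (7) we define a continuous, gauge-invariant functional $Q$ that extends the winding number of [2] to all configurations. Our result is the following.

*Let $g,g'>0$ and assume (3). There are constants $N_0,c_6,\Delta>0$ and $\gamma$ such that, for every integer $N\ge N_0$ and every $0\le\lambda_6\le c_6N^{-4/3}$, the field equations have a smooth static string solution of winding number $N$ in which neither doublet vanishes anywhere. It minimizes the energy per unit length among all configurations with $|Q-N|<\frac12$. Every configuration with $|Q-N|=\frac12$ lies higher by at least $\Delta$. If $N\to\infty$ with $\lambda_6N^{4/3}\to0$, its tension is $T(N)+o(1)$, where*

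$$
T(N)=3\pi\sigma R_N+4\pi\sigma\gamma,\qquad R_N=\Big(\frac{2N^2}{e^2\sigma}\Big)^{1/3}.\tag{4}
$$

Below, $c$ and $C$ are positive constants independent of $N$. We will often use that $V$ is comparable to the squared distance from the vacua near them, and is bounded below away from them.

We begin with the walls of energy $\sigma$, which we call lightest. They need not be unique. The reflection $H\to(\bar H_1,-\bar H_2)$ preserves $V$ and exchanges the vacua. It maps each point of $\Gamma=\{S=0\}$ to a gauge-equivalent one. Hence any path from $\Gamma$ to a vacuum costs at least $\sigma/2$.

Translate a minimizing sequence so that $u(0)\in\Gamma$. Each half of a weak limit costs at least $\sigma/2$, so no energy is lost. A subsequence therefore converges to a lightest wall, locally uniformly, with $u'$ converging in $L^2$ and $V(u)$ in $L^1$. In particular the lightest walls form a compact set. They are smooth and obey $|u'|^2=V$. The energy in the tail beyond $x$ is at most $CV(u(x))$, so they approach the vacua exponentially and uniformly.

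The centre $u(0)$ of a lightest wall is not zero, since otherwise changing the sign of one half would give a minimizer with a corner. Each half is a shortest path from $\Gamma$, so it leaves along the normal $\nabla S=(H_2,H_1)$. The wall is thus determined by its centre, and is symmetric under the reflection up to a gauge transformation.

These walls can be taken real. At $\lambda_5=\lambda_4$ the potential is invariant under $O(4)$ rotations of $\mathbb C^2=\mathbb R^4$, and the field equation keeps both doublets in the real span of the columns of $u(0)$. Rotating this span into $\mathbb R^2\subset\mathbb C^2$ makes $P\equiv0$. Raising $\lambda_5$ therefore leaves $\sigma$ unchanged, and selects those lightest walls that have $P\equiv0$. A gauge transformation brings the centre of such a wall to ${\rm diag}(F_1,F_2)$ with $F_i\ge0$, and the whole wall is then real. If $F_1F_2=0$ the wall is neutral, which $\sigma<\sigma_0$ forbids. So $\det u(0)\neq0$.

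We will need coordinates around all lightest walls at once. For $u_0\in\Gamma$, let $\Psi(u_0,x)$ be the solution that leaves $u_0$ normally with speed $\sqrt V$. These curves are the geodesics normal to $\Gamma$ in the metric $V|dH|^2$. The lightest walls minimize the distance to $\Gamma$ for all $x$, so they have no focal points and do not meet each other. For every $L$, the map $\Psi$ thus gives gauge-equivariant coordinates on a thin tube around their portions $|x|\le L$. The gauge group acts freely at the centres, hence throughout the tube. It follows that $\det u(x)\neq0$ for all $x$.

Let us now exhibit couplings that satisfy (3). Take first $v_1=v_2$ and $\lambda_1=\lambda_2$. The scalar of mass $m_h^2=(\lambda_1+2\lambda_3)v^2$ then has Standard Model couplings, and $m_H^2=\lambda_1v^2$. For a lightest neutral wall put $f_\pm=(F_1\pm F_2)/\sqrt2$. Its potential is

$$
\frac{m_h^2}{2v^2}\Big(f_+^2+f_-^2-\frac{v^2}2\Big)^2+\frac{2m_H^2}{v^2}f_+^2f_-^2 .
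$$

The product $f_+f_-$ is not identically zero, or the wall would have a corner at the origin. The wall $H_{1,2}=(\pm f_-,f_+)/\sqrt2$ has the same kinetic energy, and the same potential with $m_H$ replaced by $m_{H^+}$. In this case (3) therefore holds for any $m_h>0$ as soon as

$$
0<m_{H^+}<\min(m_H,m_A).\tag{5}
$$

An example is $v=246$, $m_h=125$, $m_{H^+}=300$, $m_A=310$, $m_H=350$, all in GeV. The conditions (3) are open, so they also hold nearby.

For general couplings, keep $|H_i|=v_i/\sqrt2$ and rotate the two real doublets in opposite senses, through the angles $\vartheta v_2^2/v^2$ and $\vartheta v_1^2/v^2$. This sine-Gordon wall gives $\sigma\le\sqrt{2\lambda_4}\,v_1^2v_2^2/v$. In a neutral wall one of the $F_i$ changes sign. Minimizing $V$ over the other gives $\sigma_0\ge\frac{2\sqrt2}{3}\min_i\hat\lambda_i^{1/2}v_i^3$, where $\hat\lambda_1=\mathcal D/(\lambda_2+\lambda_3)$ and $\hat\lambda_2=\mathcal D/(\lambda_1+\lambda_3)$. So the last two conditions in (3) hold, at any $v_2/v_1$, if

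$$
0<\lambda_4<\min\Big\{\lambda_5,\ \frac{4\hat\lambda_1v^2v_1^2}{9v_2^4},\ \frac{4\hat\lambda_2v^2v_2^2}{9v_1^4}\Big\}.\tag{6}
$$

For the values of $\lambda_1,\lambda_2,\lambda_3,\lambda_5$ and $v_2/v_1$ in the numerical example of [2], this allows $0<\lambda_4<0.87$.

We next define the winding number, in units $v=1$. Put

$$
z=\frac{\det H}{1+|H|^2},\qquad s=\frac{S}{1+|H|^2},\qquad \chi=\arg z,\qquad U_k=\{|z|\le k\delta,\ |s|\le k\delta\}.
$$

Fix $\delta$ so small that $U_3$ misses the lightest walls and the slab $|s|\le3\delta$ misses the vacua. Let $\varphi(s)$ decrease smoothly from $1$ at $s\le-\delta$ to $0$ at $s\ge\delta$, with $\varphi(s)+\varphi(-s)=1$. Let $\kappa(|z|)$ increase smoothly from $0$ at $|z|\le\delta/2$ to $1$ at $|z|\ge\delta$. With $b=g'Y_{12}$ and $D_j\chi=\partial_j\chi+g'Y_j$, define

$$
2\pi Q=\int d^2x\,\big[\varphi\,b+\kappa\,(\partial_1\varphi\,D_2\chi-\partial_2\varphi\,D_1\chi)\big].\tag{7}
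$$

By a configuration we mean fields in the Sobolev space $H^1_{\rm loc}$ with $E<\infty$ and $\int\varphi<\infty$, so that the vacuum at infinity is $\mathcal V_+$. Both $E$ and $Q$ are continuous under variations of the fields in $H^1$. Estimates that involve only $E$ and $Q$ thus extend from smooth configurations to all others by approximation.

If $H$ avoids $U_1$, Stokes' theorem shows that $Q$ is an integer, namely minus the winding number of $\det H$ around the region $s<0$. Up to orientation this is the degree of the unit vector along $(z,s)$, which is the vector $\mathbf n$ of [2] in the sigma-model limit. To measure how close a configuration is to a phase slip we use

$$
X=\int_{H\in U_2}(1+|DH|^2)\,d^2x+\sup_{{\rm area}(\Omega)\le1}\int_\Omega\|F\|^2d^2x .
$$

The result will follow from three estimates.

**(A)** Every smooth configuration satisfies ${\rm dist}(Q,\mathbb Z)\le CX$.

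**(B)** There are configurations with $Q=N$, $E\le T(N)+o(1)$ and $\int(S-v_1v_2/2)^2\le CR_N^2$.

**(C)** As $Q\to\infty$, uniformly over smooth configurations,

$$
E\ \ge\ T(Q)+\min(1,cX)-o(1).
$$

If $E\le T(Q)+1$, then $\varphi$ differs from the indicator function of some disc of radius $R_Q$ by $o(R_Q^2)$ in $L^1$.

To prove (A) we may assume that $X$ is small. For almost every $\tau\in(-\delta,\delta)$, the set $s=\tau$ consists of smooth loops of finite total length. Put

$$
q(\tau)=\int_{s<\tau}b-\oint_{s=\tau}\kappa\,D\chi .
$$

By the coarea formula, $2\pi Q$ is the average of $q(\tau)$ with weight $|\varphi'(\tau)|$. The difference $q(\tau')-q(\tau)$ is the integral of $(1-\kappa)b-d\kappa\wedge D\chi$ over $\tau<s<\tau'$, and this integrand vanishes unless $H\in U_2$. Hence $|q(\tau)-2\pi Q|\le CX$ for almost every $\tau$.

The coarea formula also lets us choose $\tau$ so that

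$$
\int_{s=\tau,\ |z|\le2\delta}(1+|Dz|)\,dl\le CX<\delta .
$$

Each loop then lies entirely in $|z|\ge\delta$ or entirely in $|z|\le2\delta$. A loop of the first kind, together with its interior, contributes a multiple of $2\pi$ to $q$. The loops of the second kind have total length at most $CX$. Their line integrals are at most $CX$ in total, and so are their enclosed fluxes, by the isoperimetric and Schwarz inequalities. This proves (A).

For (B), and to define $\gamma$, we need the response of a flat wall to a weak magnetic field. Let $u$ be a real lightest wall, and let $\mathfrak s\subset u(2)$ be the imaginary symmetric matrices. The photon generator of the inner vacuum is $\Lambda=ie\Pi\in\mathfrak s$, where $\Pi$ is the rank-one orthogonal projector with $\Pi u(-\infty)=0$. It has $\|\Lambda\|=1$. Write $1_-$ for the indicator function of $x<0$. For $\alpha\in C_c^\infty(\mathbb R,\mathfrak s)$ put $a=x1_-\Lambda+\alpha$ and

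$$
J(u,\alpha)=\langle\Lambda,\alpha(0)\rangle+\int dx\,\big[\tfrac12\|\alpha'\|^2+|au|^2\big],\qquad\gamma=\inf_{u,\alpha}J .\tag{8}
$$

Equation (12) below shows that $\gamma$ is finite.

Take $R=R_N$ and $B=2N/eR^2$, so that $B^2R=2\sigma$. In polar coordinates $(r,\vartheta)$, with $x=r-R$, consider

$$
H=u(x),\qquad A=B\big[\tfrac12(r^2-R^2)1_-\Lambda+R\,\alpha(x)\big]d\vartheta .
$$

Here $u$ is cut off to equal its limits for $|x|>R^{1/4}$, at an exponentially small cost. The singularity $-iN\Pi\,d\vartheta$ at the origin is removed by the gauge transformation $e^{iN\vartheta\Pi}$, which fixes the inner vacuum. It follows that $Q=N$. The field strength is $F=B(1_-\Lambda+R\alpha'/r)$, and the energy density of $u$ is even in $x$. Therefore

$$
E=2\pi\sigma R+\tfrac12\pi R^2B^2+2\pi RB^2J+o(1)=3\pi\sigma R+4\pi\sigma J+o(1).
$$

Letting $J$ approach $\gamma$ proves (B).

The lower bound (C) is the main step. We will complete a square in the manner of Bogomolny, using an expression for $Q$ adapted to the wall. Let $\psi$ be a smooth, gauge-invariant, compactly supported one-form on the space of Higgs matrices, vanishing near $\mathcal V_+$. The field $\psi(D_jH)$ is supported on a set of finite area, so its curl $d\psi(D_1H,D_2H)+\psi(FH)$ integrates to zero. The flux $\Phi=2\pi Q/e$ can thus be written as

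$$
\Phi=\int d^2x\,\big[\omega(D_1H,D_2H)+\langle\mu,F\rangle\big],\tag{9}
$$

$$
\omega=\frac{\kappa}{e}\,d\varphi\wedge d\chi+d\psi,\qquad\langle\mu,\xi\rangle=\frac{\varphi\,{\rm tr}\,\xi}{ie}+\psi(\xi H)\quad\text{for }\xi\in u(2).
$$

Both $\omega$ and $\mu$ are smooth and bounded. Near the lightest walls $\omega=d\Theta$ and $\langle\mu,\xi\rangle=\Theta(\xi H)$, with $\Theta=\varphi\,d\chi/e+\psi$. Gauge invariance of $\Theta$ then gives

$$
\omega(u',\xi u)=\frac{d}{dx}\langle\mu(u),\xi\rangle .\tag{10}
$$

As a first choice take $\psi_0=-(2\sin^2\theta_W/e)\,\zeta\,(iH,dH)/|H|^2$. Here $\zeta$ is an invariant cutoff, equal to one near $\mathcal V_-$ and supported close to it. Near $\mathcal V_-$ the corresponding $\mu_0$ has hypercharge component $\cos\theta_W$ and isospin components $-\sin\theta_W\,{\rm tr}(H^\dagger\tau^aH)/|H|^2$. Thus $\mu_0=\Lambda$ in the inner vacuum, and near it

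$$
\|\mu_0\|^2=1-4\sin^2\theta_W\frac{|\det H|^2}{|H|^4}.
$$

Consequently $\big|\varphi-\|\mu\|^2\big|\le CV$ for any $\psi$ that agrees with $\psi_0$ near the vacua.

We claim that for each $\epsilon>0$ such a $\psi$ can be chosen so that, on every lightest wall,

$$
\int dx\,\Big[\tfrac12(\varphi-\|\mu\|^2)-\tfrac14|\omega(u',\cdot)|^2\Big]\ \ge\ \gamma-2\epsilon .\tag{11}
$$

Consider first one real wall, and let $\mu(x)=\mu_0(u(x))+\nu(x)$ with $\nu\in C_c^\infty(\mathbb R,\mathfrak s)$. Since $\det u\ne0$, there is a unique $j_\mu(x)\in\mathfrak s\,u(x)$ with $2(j_\mu,\xi u)=\langle\mu',\xi\rangle$ for all $\xi\in\mathfrak s$. By (10), $|j_{\mu_0}|\le C|u'|$. Define

$$
G(u,\nu)=\int dx\,\big[\tfrac12(1_--\|\mu\|^2)-|j_\mu|^2\big].
$$

An integration by parts gives

$$
J(u,\alpha)-G(u,\nu)=\int dx\,\big[\tfrac12\|a'-\mu\|^2+|au-j_\mu|^2\big].\tag{12}
$$

The right side is a squared norm in the Hilbert space of pairs $(f,h)$, with $f(x)\in\mathfrak s$ and $h(x)\in\mathfrak s\,u(x)$. A pair orthogonal to all $(\nu,j_\nu)$ has the form $(\alpha',\alpha u)$ with $\alpha\in H^1_{\rm loc}$, by the definition of a weak derivative. By Hardy's inequality it is a limit of such pairs with $\alpha\in C_c^\infty$. The pairs $(\alpha',\alpha u)$ and $(\nu,j_\nu)$ therefore span a dense subspace, and (12) can be made arbitrarily small. Hence

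$$
\sup_\nu G(u,\nu)=\inf_\alpha J(u,\alpha)\ge\gamma .
$$

Now $G$ is continuous in $u$ and concave in $\nu$, and the lightest walls form a compact set. So there are finitely many $\nu_k$, and an invariant partition of unity $\rho_k(u_0)$ on the set of centres, such that $\nu=\sum\rho_k\nu_k$ gives $G>\gamma-\epsilon$ on every lightest wall with positive diagonal centre. Take $L$ beyond the supports of the $\nu_k$. In a thin tube of half-length $L+1$, extend the $\rho_k$ smoothly with compact support and set

$$
\hat\nu\big(\Psi(u_0,x)\big)=\mathcal U\sum_k\rho_k(u_0)\nu_k(x)\,\mathcal U^{-1},\qquad u_0=\mathcal U\sqrt{u_0^\dagger u_0}\,.
$$

Add to $\psi_0$ the one-form that equals $\langle\hat\nu,\xi\rangle$ on $\xi H$ and vanishes on vectors orthogonal to the gauge orbits. This changes $\mu_0$ to $\mu_0+\hat\nu$.

It remains to compute $\omega(u',\cdot)$ on a real wall. The tangent space splits orthogonally into the real matrices, the three directions $\mathfrak s\,u$, and $\nabla P$. The restriction of $\Theta$ to real matrices vanishes, so $\omega(u',\cdot)$ vanishes on the first summand. With (10) we obtain

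$$
\omega(u',\cdot)=2(j_\mu,\cdot)+k\,dP,\qquad k=\omega(\partial_x,\nabla P)/|\nabla P|^2 .
$$

The function $k$ is smooth and invariant in the tube. Add $kP\,dx$ to $\psi$, cut off for $|x|>L$ and away from the walls. This leaves $\mu$ unchanged and cancels $k\,dP$ for $|x|\le L$. What remains for $|x|>L$ is at most $C|u'|$, so it contributes less than $\epsilon$ if $L$ was chosen large. Finally $\int(\varphi-1_-)\,dx=0$ by the symmetry of the wall. This proves (11).

We also need the calibration used in the theory of phase transitions [11]. Let $\eta$ be an invariant cutoff, equal to one on $U_2$ and supported in $U_3$. By compactness, the walls that meet $U_3$ cost at least $\sigma+c$. For a small fixed $c_1$, the Lagrangian

$$
\mathcal L_0(H,p)=(1-c_1\eta)(|p|^2+V)
$$

therefore has the same tension, lightest walls and minimizing sequences as before.

Let $\mathcal L$ be any continuous invariant Lagrangian, consisting of a quadratic form in $p$ and a potential, that lies within a factor two of $\mathcal L_0$. Denote its wall tension by $\sigma_{\mathcal L}$. Let $d(H)$ be the least action of a path from $H$ to $\mathcal V_+$, and set $w=\min(1,d/\sigma_{\mathcal L})$. This function is invariant and locally Lipschitz. For a smooth configuration it satisfies

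$$
\sigma_{\mathcal L}\,|\nabla w(H)|\le\mathcal L(H,p),\qquad |w-\varphi|\le CV,\tag{13}
$$

where $p$ is the covariant derivative of $H$ in the direction of $\nabla w$. We write $w_0$ for the function associated with $\mathcal L_0$.

Consider now a sequence of smooth configurations with $Q\to\infty$. We may assume $E\le T(Q)+1$. Define $R$ and $B$ by

$$
\pi R^2=\int\varphi\,d^2x,\qquad B=\Phi/\pi R^2 .
$$

We have $\varphi\le C(w_0^2+V)$. The Sobolev inequality $\|w_0\|_2\le C\|\nabla w_0\|_1$ and (13) then give $R^2\le C(E^2+E)$. From (7) we have $\Phi\le C(E+R\sqrt E)$. Together these show that $R$ is comparable to $Q^{2/3}$, that $E=O(R)$, and that $B^2R$ is bounded. Pass to a subsequence with $B^2R\to y$.

Fix $\epsilon$ and choose $\psi$ as in (11). Equation (9) gives the identity

$$
E=\frac{\Phi^2}{2\pi R^2}+\int d^2x\,\Big[|DH|^2+V-B\,\omega(D_1H,D_2H)+\frac{B^2}{2}(\varphi-\|\mu\|^2)+\frac12\|F-B\mu\|^2\Big].
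$$

Resolve $DH$ into components $p$ and $p_\perp$ along any oriented orthonormal frame. Set aside $c_1\eta(|DH|^2+V)+\frac12\|F-B\mu\|^2$, whose integral is at least $cX-o(1)$ with $c$ independent of $\epsilon$. Minimizing the rest over $p_\perp$ gives

$$
E\ge\frac{\Phi^2}{2\pi R^2}+\int d^2x\,\big[\mathcal L_0(H,p)+B^2K_1(H,p)\big]+cX-o(1),\tag{14}
$$

$$
K_1=\tfrac12(\varphi-\|\mu\|^2)-\frac{|\omega(p,\cdot)|^2}{4(1-c_1\eta)} .
$$

We apply (13) to

$$
\mathcal L=\mathcal L_0+B^2K_1+\frac{K_2}{R},\qquad K_2=\sigma(w_0-\varphi)-C_0\min(V,\epsilon).
$$

The term $K_2$ will account for the curvature of the tube, and $C_0$ is fixed below. The perturbation is bounded by $C_\epsilon\mathcal L_0/R$. Walls that minimize $\mathcal L$ to within $R^{-2}$ therefore form a minimizing sequence for $\mathcal L_0$, and a subsequence converges strongly to a lightest wall. On that wall $\int K_1\,dx\ge\gamma-2\epsilon$ by (11). Also $\int(w_0-\varphi)\,dx=0$ by symmetry, and $\int\min(V,\epsilon)\,dx=O(\epsilon\log\epsilon^{-1})$ by exponential decay. Hence

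$$
R(\sigma_{\mathcal L}-\sigma)\ge y\gamma-O(\epsilon\log\epsilon^{-1})-o(1).\tag{15}
$$

Moreover $\sigma_{\mathcal L}-\sigma=O(1/R)$ and $|w-w_0|\le C_\epsilon/R$. With (13), this gives $|w-w_0|\le C\min(V,\epsilon)$ for large $R$.

Let $\Sigma(t)$ be the area of $\{w>t\}$. By the coarea formula and the isoperimetric inequality,

$$
\int|\nabla w|\ \ge\int_0^1 2\sqrt{\pi\Sigma}\,dt=2\pi R+\frac1R\int(w-\varphi)\,d^2x-\frac1R\int_0^1\big(\sqrt\Sigma-\sqrt\pi R\big)^2dt .
$$

For $\epsilon<t<1-\epsilon$, (13) gives $|\Sigma-\pi R^2|\le CE/\epsilon$, so the last integrand is at most $C/\epsilon^2$. For the remaining $t$ it is at most $|\Sigma-\pi R^2|\le\int|1_{w>t}-\varphi|\,d^2x$. The integral of this over those $t$ is at most $C\int\min(V,\epsilon)\,d^2x$, again by (13). None of these constants $C$ depends on $\epsilon$. For a sufficiently large $C_0$, independent of $\epsilon$, we conclude that

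$$
\sigma_{\mathcal L}\int|\nabla w|\ \ge\ 2\pi R\,\sigma_{\mathcal L}+\frac1R\int K_2\,d^2x-o(1).\tag{16}
$$

Now choose the frame in (14) along $\nabla w$. By (13), the integral in (14) is at least $\sigma_{\mathcal L}\int|\nabla w|-R^{-1}\int K_2$. The $K_2$ terms cancel by (16), and (15) gives

$$
E\ge\frac{\Phi^2}{2\pi R^2}+2\pi\sigma R+2\pi y\gamma+cX-O(\epsilon\log\epsilon^{-1})-o(1).
$$

The sum of the first two terms has its minimum $3\pi\sigma R_Q$ at $R=R_Q$. Since $E\le T(Q)+1$, we must have $R/R_Q\to1$, and hence $y=2\sigma$. Letting $\epsilon\to0$ proves the inequality in (C).

The same estimates show that $\int|\nabla w|\le2\pi R+O(1)$. For some $t\in(\frac14,\frac34)$, the perimeter of $\{w>t\}$ thus exceeds $2\sqrt{\pi\Sigma(t)}$ by only $O(1)$. The indicator function of this set differs from $\varphi$ by $O(R)$ in $L^1$. A planar set of area $\Sigma$ and perimeter $2\sqrt{\pi\Sigma}\,(1+\theta)$ differs from some disc by an area at most $C\Sigma\sqrt\theta$ [12]. This completes (C).

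We can now construct the string. Restore $\lambda_6$, and let $\mathcal E=E+\lambda_6\int(S-v_1v_2/2)^2\ge E$ be the full energy. By (A) and (C) there is $\Delta\in(0,\frac12)$ such that, for large $N$,

$$
|Q-N|\le\tfrac12\quad\text{and}\quad E\le T(N)+2\Delta\qquad\Longrightarrow\qquad|Q-N|\le\tfrac14 .\tag{17}
$$

Let $t<\Delta$ be a small constant, to be fixed below. By (B), if $c_6$ is small and $N$ is large, the infimum of $\mathcal E$ over $|Q-N|<\frac12$ is less than $T(N)+t$. Together with (17) this gives the barrier. We must show that the infimum is attained, which we do by concentration-compactness [13].

Take a smooth minimizing sequence, translated so that the discs in (C) are centred at the origin. By Uhlenbeck's theorem [14], connections on the plane with curvature bounded in $L^2$ have a subsequence that converges weakly in $H^1_{\rm loc}$ after gauge transformations. The Higgs fields then converge weakly as well, along a further subsequence. Denote the limiting values of the functionals by $\bar E,\bar Q$, and their values on the limiting configuration by $E_*,Q_*$. The energy and the area lost in the limit are

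$$
\ell=\bar E-E_*\ge0,\qquad m=\lim_{\rho\to\infty}\ \limsup\int_{|x|>\rho}\varphi\,d^2x .
$$

On any fixed disc, $E\pm cQ$ is weakly lower semicontinuous for small $c$, because its density is convex in $DH$ and $F$. The charge lost there is thus at most $C$ times the energy lost there. Outside the disc, the density in (7) is bounded by $C(|DH|^2+\varphi\|F\|)$. Therefore

$$
|\bar Q-Q_*|\le C\big(\ell+\sqrt{m\ell}\big).\tag{18}
$$

By (C), $m=o(R_N^2)$ as $N\to\infty$. Since $\ell=O(R_N)$, (18) gives $Q_*=N-o(N)$. Applying the lower bound to the limiting configuration then gives $\ell=o(N^{2/3})$.

Next apply the Sobolev inequality to $w_0$ times a cutoff that vanishes for $|x|<\rho$ and equals one for $|x|>\rho+1$. The cutoff term disappears as $\rho\to\infty$, because the limiting $w_0$ is integrable. This yields $m\le C(\ell+\ell^2)$. Using the lower bound once more,

$$
\ell\le T(N)+t-T(Q_*)+o(1)\le t+o(1)+CN^{-1/3}(\ell+\ell^{3/2}).
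$$

As $N^{-1/3}\ell^{1/2}\to0$, we find $\ell\le2t$ for large $N$. Then (17) and (18) give $|Q_*-N|\le\frac14+Ct$, which is less than $\frac12$ for small $t$. The limit is thus admissible, and by lower semicontinuity it minimizes $\mathcal E$. The constraint is open, so the minimizer solves the field equations. It is smooth in a suitable gauge by elliptic regularity. Its tension follows from (B) and (C).

It remains to identify its winding number. By (C) the solution has $X\le Ct+o(1)$. The scalar equation gives $\nabla^2|H|^2\ge c|H|^4-C$, so $|H|$ is bounded independently of $N$. The curvature is bounded in $L^2$ on unit discs. On discs of a fixed small radius there is therefore a Coulomb gauge with $A$ bounded in $H^1$ [14], and the scalar equation gives a uniform Hölder bound on $H$. If $H$ entered $U_1$ at one point, it would stay in $U_2$ on a disc of fixed area. This is impossible once $t$ is small. Hence $H$ avoids $U_1$, so $Q=N$ exactly and neither doublet vanishes. The proof is complete.

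The stability we have proved extends to the four-dimensional theory. For fields that depend on $x_3$ and on time, the energy is the integral of $\mathcal E$ over transverse slices plus non-negative terms. No perturbation whose slices stay in $|Q-N|<\frac12$ can lower it, so the string has no negative mode at any wavelength. As in [2], there is no symmetry restoration in the core. Unlike the strings of [2], ours carry a net magnetic flux, which is $2\pi N/e$ to leading order. The mean field inside falls as $N^{-1/3}$, so it poses no threat to the wall or to the electroweak vacuum.

Let us also state what has not been shown. The constants $N_0$, $c_6$ and $\Delta$ come from compactness arguments, and we have no numerical values for them. In particular, we do not decide whether the $N=1$ string of [2] survives at physical couplings. For a fixed small $\lambda_6>0$, which makes the vacuum unique, the proof covers the range $N_0\le N\le(c_6/\lambda_6)^{3/4}$. The analysis is classical and omits fermions, so the flavour and direct-search limits that depend on the Yukawa couplings have not been imposed.

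Finally, a phase slip on a short stretch of string costs only a finite energy, so the flux should leak slowly by tunnelling. Whether these strings matter in cosmology depends on that rate and on the smallest stable winding number. Both call for a numerical study.
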